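\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\lieh}{\mathfrak h}
\newcommand{\liep}{\mathfrak p}
\newcommand{\lien}{\mathfrak n}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}

\title[A short proof of Boralevi's theorem]{Sections of homogeneous bundles: a short proof of Boralevi's theorem}
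\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M17, 14F06, 16G20}
\keywords{Homogeneous vector bundle, global sections, quiver representation, Bott theorem}

\begin{document}

\begin{abstract}
Boralevi showed that the sections of a homogeneous vector bundle $E$ on a variety $G/P$ of type $ADE$ form the kernel of a map $\HH^0(\gr E)\to\HH^1(\gr E)$ built from the quiver representation of $E$. We prove this by applying Bott's theorem to the subbundle generated by a single vector. The proof works in every Dynkin type.
\end{abstract}

\maketitle

\section{Introduction}

For a homogeneous vector bundle $E$ on a rational homogeneous variety $X=G/P$, Bott's theorem gives the cohomology of $\gr E$, the direct sum of the composition factors of $E$. A theorem of Boralevi \cite[Theorem C]{Bor} says which sections of $\gr E$ come from $E$. This note gives a short proof of that theorem.

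The statement is phrased in terms of quivers, which were brought into the subject by Bondal and Kapranov \cite{BK} and studied further by Hille \cite{Hi} and by \'Alvarez-C\'onsul and Garc\'ia-Prada \cite{ACGP}. Ottaviani and Rubei \cite{OR} used them to find all the cohomology of $E$ when $X$ is Hermitian symmetric of type $ADE$. Boralevi removed the symmetry hypothesis in degree zero. Her proof first treats bundles supported on a quiver of type $A_m$, by means of Gabriel's theorem and a tensor product with an acyclic bundle. It then reduces to them by an induction in which coboundary maps are compared.

We work instead with one section at a time. Write $\gr E=\bigoplus E_\nu\otimes V_\nu$ with $E_\nu$ irreducible. We regard $V_\nu$ as the space of vectors of weight $\nu$ in the fiber over the base point $o$ that are maximal for the Levi factor of $P$. Let $f_i$, $i\in I$, be the negative simple root vectors outside the Levi factor, and let $h_i$ be the simple coroots.

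\medskip
\textbf{Theorem A.} \emph{For every dominant weight $\lambda$, evaluation at $o$ is an isomorphism from the space of maximal vectors of weight $\lambda$ in the $G$-module $\HH^0(E)$ onto}
\[
V_\lambda^0:=\{v\in V_\lambda \mid f_i^{\lambda(h_i)+1}v=0 \text{ for all } i\in I\}.
\]

The reason is that the equations defining $V^0_\lambda$ remove, from the $P$-module generated by $v$, exactly the weights that could contribute a copy of $\HH^0(E_\lambda)$ to $\HH^1$. Nothing is then left to obstruct a section through $v$. Since the relevant arrows of the quiver act as the $f_i$, the main theorem follows at once.

\medskip
\textbf{Theorem B} (Boralevi, in type $ADE$)\textbf{.} \emph{Let $E$ be a homogeneous vector bundle on $G/P$, with $G$ complex semisimple. Whenever $\HH^0(E_\lambda)\simeq\HH^1(E_\mu)\neq0$, let
\[
c_{\lambda\mu}:\HH^0(E_\lambda)\otimes V_\lambda\longrightarrow\HH^1(E_\mu)\otimes V_\mu
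\]
be a $G$-isomorphism $j_{\lambda\mu}$ on the first factor, and the composite of the quiver maps from $\lambda$ to $\mu$ on the second. Put $c_0=\sum c_{\lambda\mu}:\HH^0(\gr E)\to\HH^1(\gr E)$. Then $\HH^0(E)$ embeds naturally in $\HH^0(\gr E)$ as a $G$-module, with image $\Ker c_0$.}

\medskip
Any choice of the $j_{\lambda\mu}$ is allowed, in particular the distinguished isomorphisms of \cite{Bor}.

Our contribution is the proof; the statement of Theorem A is not new. For Borel subgroups it is the degree zero case of a description of the cohomology by Lachowska and Qi \cite[\S2.1]{LQ}, see also \cite[\S3.1]{HV}. That description rests on the Bernstein--Gelfand--Gelfand resolution \cite{BGG}, which has a recent short proof by local cohomology \cite{Zh}. In degree zero, Frobenius reciprocity and Harish-Chandra's presentation of the irreducible $G$-modules \cite[\S21.4]{Hu} suffice, and this is the shortest earlier route that we know. But the presentation is equivalent to Theorem A (Remark \ref{presentation}), so the work lies in its proof. There one forms a quotient of a Verma module and establishes in turn local nilpotence, Weyl symmetry, finite dimension and irreducibility. Bott's theorem is still needed afterwards, to identify the pairs $(\lambda,\mu)$ in Theorem B. We show that Bott's theorem already suffices, with one paragraph in place of the presentation.

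Several ingredients are borrowed. The subbundle generated by a whole multiplicity space $V_\lambda$ is used in \cite{Bor}, following \cite{OR}; our change is to generate by one vector of $V_\lambda^0$. The injectivity of evaluation is a standard step in proofs of the Borel--Weil theorem, see \cite[II.2]{Ja}. The principle that first cohomology detects relations is also classical, and is familiar from Kostant's version of Bott's theorem \cite{Ko}.

Section \ref{prelim} fixes notation and recalls Bott's theorem and the quiver. Section \ref{sections} proves Theorems A and B. Section \ref{remarks}, on which these proofs do not depend, recovers the distinguished isomorphisms and the presentation, and gives an example outside type $ADE$.

\section{Preliminaries}\label{prelim}

\subsection{Homogeneous bundles and Bott theorem}

Let $G$ be a connected complex semisimple group with maximal torus $T$, simple roots $\alpha_1,\dots,\alpha_n$, and corresponding $\mathfrak{sl}_2$-triples $(e_i,h_i,f_i)$ and reflections $s_i$. Let $P$ be a parabolic subgroup containing the negative Borel subgroup, with Levi decomposition $P=R\cdot N$, $T\subset R$. We write $\lieg,\lieh,\liep,\lien$ for the Lie algebras of $G,T,P,N$, and set $I=\{i\mid f_i\in\lien\}$. Thus $\liep$ is generated by $\lieh$, all the $f_j$, and the $e_j$ with $j\notin I$. If $U$ is the unipotent group of the positive roots, the $U$-orbit of the base point $o$ is dense in $X=G/P$.

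A homogeneous bundle has the form $E=G\times^P\EE$, where the $P$-module $\EE$ is its fiber at $o$. Let $\Lambda\subset\Lambda^+$ be the sets of characters of $T$ that are dominant for $G$ and for $R$, respectively. For $\lambda\in\Lambda$, let $\Sigma^\lambda$ be the irreducible $G$-module of highest weight $\lambda$. For $\nu\in\Lambda^+$, let $\EE^\nu$ be the irreducible $R$-module of highest weight $\nu$, and fix a highest weight vector $v^\nu$. With $N$ acting trivially, the $\EE^\nu$ give all the irreducible homogeneous bundles $E_\nu$. These are the sign conventions of \cite{OR}. In \cite{Bor} the same objects are written as duals, which amounts to exchanging positive and negative roots.

A weight vector is \emph{maximal} if it is killed by all the $e_j$, and \emph{$R$-maximal} if it is killed by the $e_j$ with $j\notin I$. Let $V_\nu\subset\EE$ be the space of $R$-maximal vectors of weight $\nu$. Identifying $v\in V_\nu$ with $v^\nu\otimes v$, we have
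\[
\EE=\bigoplus_{\nu\in\Lambda^+}\EE^\nu\otimes V_\nu\quad\text{as $R$-modules},
\qquad
\gr E=\bigoplus_{\nu\in\Lambda^+}E_\nu\otimes V_\nu .
\]

For $w$ in the Weyl group, put $w\cdot\nu=w(\nu+\rho)-\rho$, where $\rho$ is the sum of the fundamental weights. Apart from elementary highest weight theory and complete reducibility, the following is the only result that we quote.

\begin{thm}[Bott \cite{Bott}; see also \cite{Ko,Dem}]
Let $\nu\in\Lambda^+$ and $q\geq 0$. If $w\cdot\nu\in\Lambda$ for some $w$ of length $q$, then $\HH^q(E_\nu)\simeq\Sigma^{w\cdot\nu}$. Otherwise $\HH^q(E_\nu)=0$.
\end{thm}

Given $\lambda\in\Lambda$, we always write $k_i=\lambda(h_i)+1$, so that $s_i\cdot\lambda=\lambda-k_i\alpha_i$. This weight is negative on $h_i$ and nonnegative on the other $h_j$, so it lies in $\Lambda^+$ exactly when $i\in I$. In degrees $0$ and $1$ the theorem therefore says:
\begin{align}
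\Sigma^\lambda\text{ occurs in }\HH^0(E_\nu)&\iff\nu=\lambda,\label{B0}\\
\Sigma^\lambda\text{ occurs in }\HH^1(E_\nu)&\iff\nu=\lambda-k_i\alpha_i\text{ for some }i\in I.\label{B1}
\end{align}

\subsection{The quiver $\Q_X$ and its representations}

The vertices of $\Q_X$ are the weights in $\Lambda^+$, and there is an arrow $\nu\to\nu'$ when there is a nonzero $R$-map $\phi:\lien\otimes\EE^\nu\to\EE^{\nu'}$. The relations of the quiver will not be needed.

Fix root vectors $x_\beta\in\lien$, and scale the triples so that $f_i=x_{-\alpha_i}$ for $i\in I$. The subspace $\lien\otimes v^\nu$ generates $\lien\otimes\EE^\nu$ under the lowering operators $f_j$, $j\notin I$, so its image under a nonzero $\phi$ must contain $v^{\nu'}$. Hence $\beta=\nu'-\nu$ is a root of $\lien$ and $\phi(x_\beta\otimes v^\nu)\neq0$. It follows, in any type, that $\phi$ is unique up to scale. Let $\phi_{\nu\nu'}$ be the multiple that sends $x_\beta\otimes v^\nu$ to $v^{\nu'}$.

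\begin{defn}[The representation ${[E]}$, as in \cite{OR,Bor}]
The action $\theta:\lien\otimes\EE\to\EE$ is $R$-equivariant, so it can be written uniquely as
\begin{equation}\label{theta}
\theta=\sum_{\nu\to\nu'}\phi_{\nu\nu'}\otimes g_{\nu\nu'},\qquad g_{\nu\nu'}\in\Hom(V_\nu,V_{\nu'}).
\end{equation}
The representation $[E]$ consists of the spaces $V_\nu$ and the maps $g_{\nu\nu'}$.
\end{defn}

\begin{lem}\label{arrow}
For $\nu\in\Lambda^+$ and $i\in I$ there is an arrow $\nu\to\nu-\alpha_i$, and $g_{\nu,\nu-\alpha_i}(v)=f_iv$ for all $v\in V_\nu$.
\end{lem}

\begin{proof}
Since $[e_j,f_i]=0$ for $j\notin I$, the vector $f_i\otimes v^\nu\in\lien\otimes\EE^\nu$ is $R$-maximal of weight $\nu-\alpha_i$. So the arrow exists, and $\phi_{\nu\nu'}$ kills this vector unless $\nu'=\nu-\alpha_i$. Now \eqref{theta} gives
$f_iv=\theta(f_i\otimes v^\nu\otimes v)=v^{\nu-\alpha_i}\otimes g_{\nu,\nu-\alpha_i}(v)$.
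\end{proof}

\section{Computing sections}\label{sections}

\subsection{Maximal sections}

For $\lambda\in\Lambda$, let $M_\lambda$ be the space of maximal vectors of weight $\lambda$ in the finite dimensional $G$-module $\HH^0(E)$.

\begin{proof}[Proof of Theorem A]
A section $s\in M_\lambda$ is killed by every $e_i$ and hence, by the representation theory of $\mathfrak{sl}_2$, by every $f_i^{k_i}$. Evaluation $\HH^0(E)\to\EE$ at $o$ is $P$-equivariant, so $s(o)\in V_\lambda^0$. Moreover $s$ is $U$-invariant and $U\cdot o$ is dense, so $s(o)=0$ forces $s=0$. Thus evaluation embeds $M_\lambda$ in $V^0_\lambda$.

Conversely, let $0\neq v\in V_\lambda^0$. Let $\KK\subset\EE$ be the $P$-submodule generated by $v$, and $K\subset E$ the corresponding subbundle. As $v$ is $R$-maximal and $P$ is connected, $\KK$ is spanned by the vectors $f_{j_1}\cdots f_{j_r}v$, $r\geq0$. The simple roots are linearly independent, so the weight space of $\KK$ of weight $\lambda$ is $\C v$, and for $i\in I$ that of weight $\lambda-k_i\alpha_i$ is $\C f_i^{k_i}v=0$. Take a composition series $0=K_0\subset\dots\subset K_m=K$ by homogeneous subbundles. By \eqref{B1}, $\Sigma^\lambda$ occurs in no $\HH^1(K_t/K_{t-1})$, and hence, by the long exact sequences, in no $\HH^1(K_t)$. Since $v\in\KK$, some factor $K_t/K_{t-1}$ is $E_\lambda$. The exact sequence
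\[
\HH^0(K_t)\longrightarrow\HH^0(E_\lambda)\simeq\Sigma^\lambda\longrightarrow\HH^1(K_{t-1})
\]
then shows that $\Sigma^\lambda$ occurs in $\HH^0(K_t)\subset\HH^0(K)$. So $K$ has a nonzero section $s\in M_\lambda$. Its value $s(o)$ lies in $\C v$, and it is nonzero by the first paragraph. Hence $v$ is in the image of $M_\lambda$.
\end{proof}

\subsection{The kernel of $c_0$}

\begin{proof}[Proof of Theorem B]
By \eqref{B0} and \eqref{B1}, the pairs $(\lambda,\mu)$ in the statement are those with $\lambda\in\Lambda$ and $\mu=\lambda-k_i\alpha_i$, $i\in I$. Every arrow subtracts a positive root, so the only path from $\lambda$ to $\mu$ is $\lambda\to\lambda-\alpha_i\to\dots\to\mu$. Lemma \ref{arrow} gives
\[
c_{\lambda\mu}=j_{\lambda\mu}\otimes f_i^{k_i}.
\]
The weight $\mu$ determines $\lambda$, as the highest weight of $\HH^1(E_\mu)$. Thus distinct pairs map to distinct summands of $\HH^1(\gr E)$. Since each $j_{\lambda\mu}$ is invertible, Theorem A and complete reducibility yield
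\[
\Ker c_0=\bigoplus_{\lambda\in\Lambda}\HH^0(E_\lambda)\otimes V_\lambda^0
\;\simeq\;\bigoplus_{\lambda\in\Lambda}\Sigma^\lambda\otimes M_\lambda
\;\simeq\;\HH^0(E).
\]
To make this explicit, let $u^\lambda$ be the maximal section of $E_\lambda$ with value $v^\lambda$ at $o$, and let $s\in M_\lambda$ correspond to $u^\lambda\otimes s(o)$. The resulting $G$-embedding $\HH^0(E)\to\HH^0(\gr E)$ sends each maximal section of $E$ to the maximal section of $\gr E$ with the same value at $o$. It is therefore independent of all choices and natural in $E$.
\end{proof}

\section{Remarks and examples}\label{remarks}

In \cite{Bor} a particular $j_{\lambda\mu}$ is singled out by a coboundary map. Theorem B does not depend on this choice, but for completeness we check that it is an isomorphism. Let $\lambda\in\Lambda$, $i\in I$ and $\mu=\lambda-k_i\alpha_i$. A superscript $\Sigma$ denotes the $\Sigma^\lambda$-isotypical component.

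\begin{lem}\label{distinguished}
There is a homogeneous bundle $S$ with $\gr S=\bigoplus_{t=0}^{k_i}E_{\lambda-t\alpha_i}$ whose $k_i$ quiver maps are identities. If $Z$ is the kernel of $S\to E_\lambda$, the coboundary map and the inclusion $E_\mu\subset Z$ give isomorphisms
\[
\HH^0(E_\lambda)\xrightarrow{\ \partial\ }\HH^1(Z)^\Sigma\xleftarrow{\ \iota\ }\HH^1(E_\mu).
\]
\end{lem}

\begin{proof}
We twist by a character, as in \cite{Dem}. Let $\chi$ be a character of $P$ that is a positive multiple of the $i$-th fundamental weight. Let $\FF=\Sigma^{\lambda+\chi}\otimes\C_{-\chi}$, with top vector $u$ of weight $\lambda$. In the order defined by the positive roots, the weight spaces of $\FF$ of weight $\geq\mu$ are spanned by the vectors $f_i^tu$, $0\leq t\leq k_i$. These are $R$-maximal, and they are nonzero because $k_i\leq(\lambda+\chi)(h_i)$. Since arrows lower weights, the $R$-isotypical components of highest weight $\nu\not\geq\mu$ form a $P$-submodule of $\FF$. By Lemma \ref{arrow} the quotient defines $S$, with the $f_i^tu$ as bases of the multiplicity spaces.

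As $f_i^{k_i}u$ is nonzero in the quotient, Theorem A gives $\HH^0(S)^\Sigma=0$, so $\partial$ is injective. By \eqref{B0} and \eqref{B1}, $\HH^q(Z/E_\mu)^\Sigma=0$ for $q=0,1$, so $\iota$ is bijective. Then $\HH^1(Z)^\Sigma\simeq\Sigma^\lambda$, and $\partial$ is bijective too.
\end{proof}

The distinguished isomorphism is $j_{\lambda\mu}=\iota^{-1}\circ\partial$. In \cite{Bor} the bundle $S$ is described as carrying the maps of $[E]$. We have normalized them to be identities, because $\partial$ is invertible only when their composite is. Other nonzero scalars merely rescale $j_{\lambda\mu}$.

\begin{rem}\label{presentation}
Let $\mathcal U$ be the enveloping algebra of the Lie algebra generated by $f_1,\dots,f_n$, and let $L=\mathcal U/\sum_{i=1}^n\mathcal Uf_i^{k_i}$. The presentation mentioned in the Introduction says that the natural surjection $L\to\Sigma^\lambda$ is bijective. It implies Theorem A, because $M_\lambda\simeq\Hom_P(\Sigma^\lambda,\EE)$ by Frobenius reciprocity. Conversely, let $P$ be the Borel subgroup and give $1\in L$ the weight $\lambda$. The quotient of $L$ by the monomials in the $f_i$ of degree $>d$ is a finite dimensional $P$-module generated by a vector of $V_\lambda^0$. By Theorem A it is a quotient of $\Sigma^\lambda$. This holds for all $d$, so $\dim L\leq\dim\Sigma^\lambda$, and the presentation follows.
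\end{rem}

\begin{ex}
Let $G=\Sp_4$, with $\alpha_1$ short, and let $E$ be the tangent bundle, so that $\EE=\lieg/\liep$. Suppose that $1\in I$. The dominant weights of $\EE$ are the highest root, which contributes $\lieg$ to $\HH^0(E)$, and $\lambda=\alpha_1+\alpha_2$, for which $\dim V_\lambda=1$, $k_1=1$ and $\dim\Sigma^\lambda=5$. In $\lieg$, the operator $f_1$ maps $\lieg_\lambda$ onto $\lieg_{\alpha_2}$. If $I=\{1,2\}$, this root space survives in $\EE$, so $V_\lambda^0=0$ and $\HH^0(E)=\lieg$. If $I=\{1\}$, it lies in $\liep$, so $\HH^0(E)=\lieg\oplus\Sigma^\lambda$ has dimension $15$. This is as expected, since in that case $X=\PP^3$.
\end{ex}

\end{document}
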